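\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\mathrm{ev}}
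\newcommand{\odd}{\mathrm{odd}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\laurser}[1]{(\!(#1)\!)}
\newcommand{\dfn}{\textbf}

\title{Conformal field theories whose modular forms are not topological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the conjectured map from two-dimensional field theories to
topological modular forms cannot exist for all regular holomorphic vertex
operator algebras. We construct an anomaly-free family of such algebras over
a finite complex whose character is not the character of a $\TMF$-class.
For every $k\equiv 1 \bmod 4$ we also construct a regular holomorphic vertex
operator superalgebra of central charge $12k$ which violates the
divisibility by $24$ predicted by $\TMF$. The examples come from a symmetry
of Looijenga line bundles. They are not unitary, so they show that a
positivity hypothesis is needed in the conjecture.
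\end{abstract}

\maketitle

\section{Introduction}

This note concerns the question of which two-dimensional field theories
should have classes in elliptic cohomology. We will see that the
quasi-periodicity of theta functions lets one change the central charge of
a theory without changing its partition function. This operation is harmless
in complex analytic elliptic cohomology, but it is incompatible with
topological modular forms.

\subsection{Field theories and topological modular forms}

Segal \cite{Seg} proposed that conformal field theories should supply
cocycles for elliptic cohomology. In the form given to this idea by Stolz and
Teichner \cite{ST}, local supersymmetric Euclidean field theories over a
manifold $X$ should represent the groups $\TMF^*(X)$. Rezk \cite{Rez} has
explained a complex analytic shadow of the idea: the universal elliptic curve
and the Looijenga line bundles over its powers can be read off from
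the cohomology of moduli spaces of bundles on a torus.

The integral conjecture has consequences which can be stated without
defining a local field theory. A theory with central charges $(c_L,c_R)$
should give an element of $\pi_d\TMF$, where $d=2(c_R-c_L)$, whose
underlying modular form is $\eta^d$ times the partition function. Not every
integral modular form comes from $\pi_*\TMF$, so this is a constraint on
field theories. For holomorphic theories it takes the following two forms.
\begin{enumerate}
\item If $V$ is a holomorphic vertex operator superalgebra of central charge
$12k$, then the constant term of its Ramond supercharacter should be
divisible by $24/\gcd(k,24)$.
\item The character of an anomaly-free family of holomorphic vertex operator
algebras of central charge $c$ over $X$ should come from $\TMF^{2c}(X)$.
\end{enumerate}
Prediction (1) was pointed out for supersymmetric $V$ by Gaiotto and
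Johnson-Freyd \cite{GJF}. Lin and Pei \cite{LP} verified it for large classes
of bosonic $V$, and observed that it would exclude infinitely many of the
hypothetical extremal theories. Prediction (2), in its equivariant form, is
the basis of topological moonshine \cite{JF}. There are similar predictions
for mod $2$ elliptic genera \cite{TYY}.

In the physics literature the theories are understood to be unitary. On the
other hand, positivity is not one of the axioms of \cite{ST}, and the
predictions themselves are congruences. One might therefore hope to deduce
them from locality, rationality and modular invariance, as one does the
congruence property of characters.

\subsection{What is proved here}

We show that this cannot be done. Call a vertex operator (super)algebra
\dfn{holomorphic} if it is simple and every weak module is a direct sum of
copies of the algebra (or of its parity reverse). Thus regularity is part of
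our definition. Weight spaces are finite dimensional and the weights are
bounded below, but they may be negative. Our results are the following; the
precise statements are in \S\S\ref{sec:families}--\ref{sec:point}.
\begin{itemize}
\item Prediction (2) is false. There is a holomorphic vertex operator algebra
of central charge $-16$, and an anomaly-free family of it over a complex with
six cells, whose character does not come from $\TMF$, even after localizing
at $3$ \eqref{thm:family}.
\item Prediction (1) is false. For each $k\equiv1\bmod 4$ there is a
holomorphic vertex operator superalgebra of central charge $12k$ whose
constant term is $4$ modulo $8$ \eqref{thm:divisibility}.
\item There are lattice theories with $(0,1)$ supersymmetry whose elliptic
genus is $2\Delta^3$, or whose mod $2$ elliptic genus is $\Delta^2$. Neither
comes from $\pi_*\TMF$ \eqref{prop:lattice-examples}.
\end{itemize}

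Each example is obtained from a positively graded theory by replacing its
conformal vector $\omega$ with $\omega+\partial J$, for a current $J$. This
operation is old; for lattice theories it was studied by Dong and Mason
\cite{DM}, who noticed that it produces regular algebras with equal
characters and different central charges. As far as I know, its conflict
with topological modular forms has not been observed before.

These results do not settle the conjecture for unitary theories, or for
holomorphic algebras of CFT type. That problem remains open. What they show
is that a proof has to use such a hypothesis. We discuss the limits of the
examples in \S\ref{sec:remarks}.

\subsection{Organization of this paper}

In \S\ref{sec:shifts} we describe the change of conformal vector and compare
it with translation on a Looijenga line bundle. The counterexample for
families is in \S\ref{sec:families}, and the counterexamples over a point
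are stated in \S\ref{sec:point}. In \S\ref{sec:remarks} we comment on what
this means for a geometric definition of $\TMF$. The proof of
\eqref{thm:divisibility} occupies
\S\S\ref{sec:orbifolds}--\ref{sec:constant-terms}. The facts we use about
$\pi_*\TMF$ are collected in \S\ref{sec:tmf}.

\subsection{Conventions}

We write $\MF_w$ for the weakly holomorphic modular forms of weight $w$ with
integral $q$-expansion, so $\MF_0=\Z[j]$. The Eisenstein series $E_2,E_4,E_6$
have constant term $1$, and $\eta$ is the Dedekind function, with
$\Delta=\eta^{24}$. We write $\ct(f)$ for the coefficient of $q^0$ in $f$.

In a vertex operator superalgebra, even vectors have weights in $\Z$ and odd
vectors have weights in $\Z+\frac12$. An algebra $V$ is of \dfn{CFT type} if
its weights are non-negative and $V_0=\C\vac$. A vertex operator algebra is
\dfn{strongly rational} if it is simple, rational, $C_2$-cofinite,
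self-contragredient and of CFT type. Strongly rational algebras are regular
\cite{ABD}.

\section{Conformal vectors, vs.\ translations of theta functions}
\label{sec:shifts}

\subsection{Shifting the conformal vector}

Let $V$ be a vertex operator superalgebra of CFT type, with conformal vector
$\omega$ and central charge $c$. An \dfn{integral current of level $N$} is a
vector $\lambda\in V_1$ such that $L(1)\lambda=0$ and
$\lambda(1)\lambda=N\vac$, with $N$ a positive integer, and such that
$\lambda(0)$ is semisimple with integer eigenvalues. We call these
eigenvalues \dfn{charges}.

\begin{prop}\label{prop:shift}
Let $\lambda$ be an integral current of level $N$, and suppose that every
non-zero vector of weight $h$ and charge $r$ has $h\geq r^2/2N$. Then
$\omega+\lambda(-2)\vac$ makes the underlying vertex superalgebra of $V$ into
a vertex operator superalgebra $V^\lambda$, with
\[
c^\lambda=c-12N,\qquad L^\lambda(0)=L(0)-\lambda(0).
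\]
If $V$ is holomorphic then so is $V^\lambda$. Every automorphism of $V$ which
fixes $\lambda$ is an automorphism of $V^\lambda$.
\end{prop}
\begin{proof}
The modes of the new vector are $L^\lambda(m)=L(m)-(m+1)\lambda(m)$. The
relations
\[
[L(m),\lambda(m')]=-m'\lambda(m+m'),\qquad
[\lambda(m),\lambda(m')]=Nm\,\delta_{m+m',0}
\]
imply that they satisfy the Virasoro relations with central charge $c-12N$,
and $L^\lambda(-1)=L(-1)$. The new weight of a vector is
\[
h-r=\Bigl(h-\frac{r^2}{2N}\Bigr)+\frac{(r-N)^2}{2N}-\frac N2 .
\]
This is bounded below, and is congruent to $h$ modulo $\Z$. An upper bound
for it gives bounds for $|r|$ and $h$, so the new weight spaces are finite
dimensional. Simplicity and the category of weak modules do not depend on the
conformal vector, so neither does the property of being holomorphic. The last
assertion is clear.
\end{proof}

We will use \eqref{prop:shift} through the formula
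\begin{equation}\label{eq:flow}
L^\lambda(0)-\frac{c^\lambda}{24}
=\Bigl(L(0)-\frac c{24}\Bigr)-\lambda(0)+\frac N2 .
\end{equation}

\subsection{The geometric picture}

Let $B$ be a positive definite even unimodular lattice of rank $d$. The
lattice algebra $V_B$ is holomorphic \cite{DLM}, and its character as a
representation of the torus with cocharacter lattice $B$ is
$\Theta_B/\eta^d$, where
\[
\Theta_B(\tau,x)=\sum_{v\in B}q^{(v,v)/2}e^{(v,x)},\qquad x\in B\otimes\C .
\]
For fixed $\tau$ this is a section of the Looijenga line bundle associated to
the quadratic function $(v,v)/2$; see \cite[\S3]{Rez}. Part of that
statement is the identity
\begin{equation}\label{eq:theta}
q^{(\lambda,\lambda)/2}\,e^{-(\lambda,x)}\,
\Theta_B(\tau,x-2\pi i\tau\lambda)=\Theta_B(\tau,x),\qquad \lambda\in B,
\end{equation}
which is the substitution $v\mapsto v-\lambda$.

A non-zero $\lambda\in B$ is an integral current of level $(\lambda,\lambda)$,
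and it satisfies the hypothesis of \eqref{prop:shift} by the Cauchy--Schwarz
inequality. Comparing \eqref{eq:flow} with \eqref{eq:theta} gives
\begin{equation}\label{eq:same-character}
\Tr_{V_B^\lambda}\Bigl(e^{x(0)}q^{L^\lambda(0)-c^\lambda/24}\Bigr)
=\Theta_B(\tau,x)/\eta^d \qquad\text{if $(\lambda,x)=0$.}
\end{equation}
Thus $V_B$ and $V_B^\lambda$ have the same character on the torus orthogonal
to $\lambda$, while their central charges differ. The associated modular
forms, obtained by multiplying by $\eta^{-2c}$, differ by the factor
$\Delta^{(\lambda,\lambda)}$. In complex analytic elliptic cohomology this
factor is a unit. It need not lift to $\pi_*\TMF$.

\section{Families of holomorphic vertex operator algebras}
\label{sec:families}

\subsection{The character of a family}

Let $V$ be a holomorphic vertex operator algebra of central charge
$c\in 8\Z$, and let a compact Lie group $G$ act on $V$, preserving the
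conformal vector. A principal $G$-bundle $P$ over a finite complex $X$
determines a family of vertex operator algebras $P\times_GV$. The anomaly of
such a family lies in $H^4(X;\Z)$. We will only consider $X$ with
$H^3(X;\Z)=H^4(X;\Z)=0$, so that the anomaly vanishes and there is no choice
of trivialization. Define
\[
\ch(V,P):=\eta^{-2c}\sum_m \ch(P\times_GV_m)\,q^{m-c/24}
\;\in\; H^*(X;\Q)\laurser{q}.
\]
We say that the family is \dfn{topological} if $\ch(V,P)$ is in the image of
the character map
\[
\TMF^{2c}(X)\to \prod_iH^{2i}(X;\MF_{i-c}\otimes\Q)
\subset H^*(X;\Q)\laurser{q}.
\]
This is weaker than asking for a lift of the class in $K(X)\laurser{q}$.

\subsection{A complex with six cells}\label{subsec:complex}

Let $Y=S^2\wedge\HP^2=S^6\cup e^{10}$, and set
\[
X:=Y\times S^6 .
\]
Let $H$ be the tautological quaternionic line bundle on $\HP^2$, viewed as a
complex bundle of rank $2$. Then $\ch(H-2)=u+u^2/12$ for a generator
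$u\in H^4(\HP^2;\Z)$. The product of $H-2$ with the Bott class is an element
of $\widetilde K(Y)$ with Chern character $yu+yu^2/12$, where $y$ generates
$H^2(S^2;\Z)$. Because $\dim Y=10$, this element is the reduced class of a
bundle $\xi_5$ of rank $5$. On a suspension we have
$\ch_i=(-1)^{i-1}c_i/(i-1)!$, so $c_5(\xi_5)=2yu^2$.

In the same way, a generator of $\widetilde K(S^6)$ is the reduced class of a
bundle $\xi_3$ of rank $3$, and $c_3(\xi_3)$ is twice a generator. Both
bundles have trivial determinant. Together they give a principal bundle $P$
over $X$ with group $G=SU(5)\times SU(3)\subset SU(8)$, and
\begin{equation}\label{eq:euler}
c_8(\xi_5\oplus\xi_3)=4t
\end{equation}
for a generator $t\in H^{16}(X;\Z)$.

\subsection{The $E_8$ theory}

Write $E_8=D_8\cup(D_8+\lambda)\subset\R^8$, where $D_8$ is the lattice of
integer vectors with even sum, and $\lambda=(\frac12,\dots,\frac12)$. Let
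$V=V_{E_8}$. The roots $e_i-e_j$ generate a copy of $\mathfrak{sl}_8$ in
$V_1$, whose zero modes integrate to an action of $SU(8)$ on $V$. These roots
are orthogonal to $\lambda$, so the action fixes $\lambda$. By
\eqref{prop:shift}, $V^\lambda$ is a holomorphic vertex operator algebra of
central charge $8-24=-16$ on which $G$ acts.

\begin{thm}\label{thm:family}
With this notation we have
\[
\ch(V,P)=E_4\Delta^{-1}+2t,\qquad
\ch(V^\lambda,P)=E_4\Delta+2\Delta^2\,t .
\]
The first family is topological. The second is not: its character is not even
in the image of $\TMF^{-32}(X)_{(3)}$.
\end{thm}
\begin{proof}
Let $x=(x_1,\dots,x_8)$ be the Chern roots of $\xi_5\oplus\xi_3$, and put
$\Theta=\Theta_{E_8}(\tau,x)\in H^*(X;\Q)[\![q]\!]$. By
\eqref{eq:same-character}, the two characters are
$\eta^{-16}\Theta/\eta^8=\Delta^{-1}\Theta$ and
$\eta^{32}\Theta/\eta^8=\Delta\Theta$. To compute $\Theta$, set
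\begin{align*}
\theta_1(x)&=\sum_{r\in\Z+1/2}(-1)^{r-1/2}q^{r^2/2}e^{rx},&
\theta_2(x)&=\sum_{r\in\Z+1/2}q^{r^2/2}e^{rx},\\
\theta_3(x)&=\sum_{r\in\Z}q^{r^2/2}e^{rx},&
\theta_4(x)&=\sum_{r\in\Z}(-1)^rq^{r^2/2}e^{rx}.
\end{align*}
Our description of the lattice gives
$\Theta=\frac12\sum_{s=1}^4\prod_i\theta_s(x_i)$.

The reduced cohomology of $Y$ and of $S^6$ lies in degrees congruent to $2$
modulo $4$. Power sums of Chern roots are additive, so $\sum_ix_i^{2m}=0$ for
all $m>0$. Taking logarithms, we find that $\prod_if(x_i)=f(0)^8$ for every
even power series $f$ with invertible constant term. This applies to
$\theta_2$, $\theta_3$, $\theta_4$, and also to $\theta_1(x)/x$, whose
constant term is $\eta^3$ by Jacobi's identity. Using \eqref{eq:euler}, we get
\[
\Theta=\Theta_{E_8}(\tau,0)+\tfrac12\eta^{24}\,x_1\cdots x_8
=E_4+2\Delta\,t .
\]
This proves both formulas.

By \eqref{subsec:image}, the form $E_4\Delta^{-1}$ comes from
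$\pi_{-16}\TMF$. The class $2t$ is the character of the pullback of
$2\in\pi_0\TMF=\widetilde{\TMF}{}^{16}(S^{16})$ along the collapse
$X\to S^{16}$. So the first family is topological.

Suppose that $\ch(V^\lambda,P)$ is the character of a class in
$\TMF^{-32}(X)_{(3)}$. The reduced cohomology of $X$ is naturally the direct
sum of those of $Y$, $S^6$ and $Y\wedge S^6=S^{12}\cup e^{16}$. We thus obtain
a class $a\in\widetilde{\TMF}{}^{-32}(Y\wedge S^6)_{(3)}$ with character
$2\Delta^2t$. Consider the exact sequence
\[
\pi_{48}\TMF_{(3)}\to\widetilde{\TMF}{}^{-32}(Y\wedge S^6)_{(3)}
\to\pi_{44}\TMF_{(3)}
\]
given by the two cells. The image of $a$ on the right has trivial character,
so it is torsion, and hence zero by \eqref{subsec:torsion}. Therefore $a$
comes from an element of $\pi_{48}\TMF_{(3)}$ whose modular form is
$2\Delta^2$. By \eqref{subsec:image}, a multiple of $\Delta^2$ can arise in
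this way only if it is divisible by $3$, a contradiction.
\end{proof}

\begin{cor}\label{cor:no-map}
It is not possible to assign, to every anomaly-free family of holomorphic
vertex operator algebras of central charge $c$ over a finite complex $X$, a
class in $\TMF^{2c}(X)$ which refines its character. The same holds for
$\TMF[\frac12]$. \qed
\end{cor}

\begin{rem}
The two families in \eqref{thm:family} are the same as bundles of vertex
algebras. Their fibers are both regular and self-contragredient, and have the
same character, with the same modular transformation law. No naturality or
multiplicativity is assumed in \eqref{cor:no-map}. One may also replace $X$
by a homotopy equivalent compact manifold with boundary.
\end{rem}

\section{Theories over a point}
\label{sec:point}

\subsection{The divisibility prediction}

Let $V$ be a holomorphic vertex operator superalgebra of central charge
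$c=12k$, with non-zero odd part. In the cases we consider, $V$ has a simple
parity-twisted supermodule $R$, its \dfn{Ramond module}, which is unique up
to parity reversal. The \dfn{Ramond supercharacter}
\[
Z_R:=\Str_R\,q^{L(0)-c/24}
\]
is defined up to sign and lies in $\Z[j]$. The modular form of $V$ is
$\Delta^{-k}Z_R$. By \eqref{lemma:criterion}, this comes from
$\pi_{-24k}\TMF$ if and only if $k\cdot\ct(Z_R)\equiv0\bmod 24$.

\begin{thm}\label{thm:divisibility}
For every integer $k\equiv1\bmod4$ there is a holomorphic vertex operator
superalgebra of central charge $12k$ whose Ramond supercharacter satisfies
\[
Z_R\in\Z[j],\qquad \ct(Z_R)\equiv4\mod 8 .
\]
In particular, $\Delta^{-k}Z_R$ does not come from $\pi_{-24k}\TMF$.
\end{thm}

The proof is given in \S\S\ref{sec:orbifolds}--\ref{sec:constant-terms}.
Shifting by a current of odd level changes the parity of $k$, and changes
$Z_R$ only by a sign. The work is to find an algebra which has both a current
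of odd level and a constant term not divisible by $8$. We get one from a
Niemeier lattice by five successive orbifold constructions.

\subsection{Two theories with right movers}

There are much smaller examples if we allow an antiholomorphic sector with
$N=1$ supersymmetry. Such a theory has \dfn{degree} $d=2(c_R-c_L)$. Its
\dfn{elliptic genus} is $\eta^d$ times the supertrace of
$q^{L(0)-c_L/24}\bar q^{\bar L(0)-c_R/24}$ on the Ramond sector.

If $d\equiv1\bmod8$, the kernel of the supercharge on the Ramond sector is a
graded module over the Clifford algebra on one generator. One counts its
irreducible summands modulo $2$, weighted by $q^{L(0)-c_L/24}$, and multiplies
by $\eta^d$. The result is the \dfn{mod $2$ elliptic genus} \cite{TYY}, an
element of $\F_2\laurser{q}=\pi_dKO\laurser{q}$.

We use two standard theories of a single compact boson. In each, $(a,b)$
records the left and right momenta.
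\begin{enumerate}
\item The \emph{circle at the self-dual radius} is the lattice theory of
\[
\Gamma_2=\{(a,b)\in\Z^2\mid a\equiv b\bmod2\},\qquad
(a,b)^2=(a^2-b^2)/2,
\]
together with one antiholomorphic real fermion. The supercurrent is the
product of this fermion with the antiholomorphic current. The degree is $1$.
\item The \emph{first $N=2$ minimal model} is the lattice theory of the odd
lattice
\[
\Gamma_3=\{(a,b)\in\Z^2\mid a\equiv b\bmod3\},\qquad
(a,b)^2=(a^2-b^2)/3 .
\]
The supercurrent is a combination of the vertex operators for $(0,\pm3)$. The
Ramond sector has momenta in $\Gamma_3+(\frac32,\frac32)$, with parity
$(-1)^{a+b}$. The degree is $0$.
\end{enumerate}
The vector $\lambda=(N,0)\in\Gamma_N$ has norm $N$, and gives a holomorphic
current for which the charge of $(a,b)$ is $a$. Shifting the holomorphic
conformal vector by $\lambda$ does not affect the supercurrent, and raises the
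degree by $24N$.

\begin{prop}\label{prop:lattice-examples}
The shifted circle has degree $49$ and mod $2$ elliptic genus $\Delta^2$.
The shifted minimal model has degree $72$ and elliptic genus $2\Delta^3$.
Neither invariant comes from $\pi_*\TMF$.
\end{prop}
\begin{proof}
By \eqref{eq:flow}, the shift replaces the factor $q^{a^2/2N}$ in a trace by
$q^{(a-N)^2/2N}$. Since $(N,0)$ is a lattice vector, this only reindexes the
sum. It multiplies a supertrace by $(-1)^N$.

For the circle, the kernel of the supercharge consists of the states with
$b=0$ and no antiholomorphic oscillators. There is one irreducible Clifford
module for each holomorphic state with $a\in2\Z$. The mod $2$ elliptic genus
is therefore
\[
\eta^{49}\cdot\eta^{-1}\sum_{m\in\Z}q^{m^2}\equiv\Delta^2\mod 2,
\]
which does not come from $\pi_{49}\TMF$ by \eqref{subsec:mod2}.

For the minimal model, put
$\psi_s=\sum_{a\in s+3\Z}(-1)^{a-1/2}q^{a^2/6}$ for
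$s=\frac12,\frac32,\frac52$. Euler's pentagonal number theorem gives
$\psi_{1/2}=\eta$, and the substitution $a\mapsto-a$ gives $\psi_{5/2}=-\eta$
and $\psi_{3/2}=0$. The supertrace before shifting is
$-\sum_s|\psi_s/\eta|^2=-2$. After shifting it is $2$, so the elliptic genus
is $2\eta^{72}=2\Delta^3$. By \eqref{subsec:image}, the multiples of
$\Delta^3$ which come from $\pi_{72}\TMF$ are those divisible by $8$.
\end{proof}

\section{Remarks on the conjectures}
\label{sec:remarks}

\subsection{Remarks on locality}

Informally, the shifted theory is the original theory coupled to a background
$U(1)$-connection, namely the Levi-Civita connection of the surface. On a
flat cylinder or torus this connection is trivial, which accounts for
\eqref{eq:same-character}.

It is known that cylinders and tori alone cannot detect the $576$-fold
periodicity of $\TMF$, and it is expected that full locality will \cite{ST}.
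Our examples suggest that locality is not enough, since they are given by
vertex algebras, and coupling to a connection is a local operation. If a
definition of local field theory admits the second family of
\eqref{thm:family}, with degree determined by central charge, then its
theories have no character-preserving map to $\TMF$. This statement is
conditional: we have not constructed the family as a fully extended functor.
Reflection positivity is the natural axiom with which to exclude it.

\subsection{Remarks on shifts of odd level}

The examples \eqref{thm:family} and the shifted circle use currents of even
level. Their partition functions transform exactly like those of a unitary
theory with the same value of $c_R-c_L$.

The other examples use currents of odd level. They obey the spin-statistics
rule for local fields, but the shift also changes the sign of the
Neveu--Schwarz supertrace. As a result, $\tau\mapsto-1/\tau$ carries that
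supertrace to \emph{minus} the ordinary trace on the Ramond sector. One could
exclude these examples by an axiom which prescribes this sign. Such an axiom
would not exclude the examples of even level.

We also do not claim that the algebras of \eqref{thm:divisibility} have an
$N=1$ structure, so the supersymmetric case of prediction (1), which is the
subject of \cite{GJF}, is not affected.

\subsection{Remarks on the bosonic case}

Prediction (1) for a purely even algebra $W$ of central charge $12k$, with $k$
even, concerns its ordinary character $Z_W$. This case cannot be broken by
shifting. Indeed, if $W$ is strongly rational and has an integral current of
level $N$, then $N\cdot\ct(Z_W)\equiv0\bmod24$ by \eqref{lemma:moment} below,
and shifting replaces $k$ by $k-N$. This is why \eqref{thm:family} needs a
family. In particular, our results neither support nor contradict the
application to extremal theories in \cite{LP}.

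\section{Some orbifolds}
\label{sec:orbifolds}

\subsection{Orbifolds by an involution}\label{subsec:involution}

Let $W$ be a strongly rational holomorphic vertex operator algebra, and let
$\sigma$ be an automorphism of order $2$, with eigenspaces $W^\pm$. There is
a unique simple $\sigma$-twisted module $T$. Suppose that its weights are
positive and lie in $\frac12\Z$, and write $T=T^0\oplus T^{1/2}$ according to
weight modulo $\Z$. We use the following results.
\begin{enumerate}
\item The algebra $W^+$ is strongly rational. Its simple modules are $W^+$,
$W^-$, $T^0$ and $T^{1/2}$, and they are simple currents with fusion group
$(\Z/2)^2$. The sum $W^+\oplus T^0$ is a strongly rational holomorphic vertex
operator algebra extending $W^+$ \cite{EMS}.
\item The sum $W^+\oplus T^{1/2}$ is a holomorphic vertex operator
superalgebra with even part $W^+$. Its Ramond module is $W^-\oplus T^0$, where
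the two summands have opposite parity \cite{CKL}, \cite{HM}.
\end{enumerate}

\subsection{Marked algebras}

A \dfn{marked algebra of level $N$} is a strongly rational holomorphic vertex
operator algebra $W$ of central charge $c\in24\Z$, together with an integral
current $\mu$ of level $N$, such that every non-zero vector of weight $h$ and
charge $r$ satisfies
\begin{equation}\label{eq:marked}
h\geq r^2/2N,\qquad\text{with equality only if $r\in N\Z$.}
\end{equation}
The character $Z_W=\Tr_Wq^{L(0)-c/24}$ lies in $\Z[j]$ \cite{Zhu}. We put
\[
\kappa(W):=\ct(Z_W)=\dim W_{c/24}.
\]
For example, a primitive vector $\mu$ in a Niemeier lattice $B$ makes $V_B$
into a marked algebra of level $(\mu,\mu)$. Equality in \eqref{eq:marked} can
then occur only for the lattice vectors in $\Z\mu$.

\subsection{Symmetric squares}

Gaiotto and Johnson-Freyd \cite{GJF} used permutation orbifolds to produce
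theories whose index is less divisible. We do the same, while keeping track
of a current.

\begin{prop}\label{prop:sym}
If $W$ is a marked algebra of level $N$ and central charge $c$, there is a
marked algebra $\Sym^2W$ of level $2N$ and central charge $2c$, with
\[
\kappa(\Sym^2W)=\tfrac12\bigl(\ct(Z_W^2)+3\kappa(W)\bigr).
\]
\end{prop}
\begin{proof}
Let $\sigma$ be the transposition of $W\otimes W$. It fixes the current
$\mu\otimes\vac+\vac\otimes\mu$, which has level $2N$. By \cite{BDM}, the
twisted module $T$ can be identified with the vector space $W$, in such a way
that a vector of weight $h$ and charge $r$ in $W$ has weight $h/2+c/16$ and
charge $r$ in $T$. These weights are positive and lie in $\frac12\Z$. Define
$\Sym^2W=(W\otimes W)^+\oplus T^0$, as in \eqref{subsec:involution}(1).

The inequality \eqref{eq:marked} is strict on $T$. On $W\otimes W$ we have
\[
h_1+h_2\geq\frac{r_1^2+r_2^2}{2N}\geq\frac{(r_1+r_2)^2}{4N},
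\]
with equality only if $r_1=r_2\in N\Z$. So $\Sym^2W$ is marked.

The character of $(W\otimes W)^+$ is $\frac12(Z_W(\tau)^2+Z_W(2\tau))$. The
part of $T$ of weight $2c/24$ corresponds to $W_{c/24}$, and lies in $T^0$.
The formula follows.
\end{proof}

\subsection{Dividing the current by two}\label{subsec:halving}

Let $(W,\mu)$ be a marked algebra of level $N\equiv0\bmod4$. Write
$W=W^{\ev}\oplus W^{\odd}$ according to the parity of the charge, and suppose
that $W^{\odd}\neq0$. Then $\sigma=e^{\pi i\mu(0)}$ has order $2$.

By Li's construction \cite{Li}, the twisted module $T$ can be identified with
the vector space $W$, in such a way that weight $h$ and charge $r$ become
\begin{equation}\label{eq:twisted-weights}
h'=h+\frac r2+\frac N8,\qquad r'=r+\frac N2 .
\end{equation}
Note that $h'-r'^2/2N=h-r^2/2N$. If this number is zero then
$r'\in\frac N2+N\Z$, so $r'\neq0$. Hence $h'>0$ in all cases, and
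\eqref{subsec:involution} applies.

\begin{prop}\label{prop:halving}
In this situation we have the following.
\begin{enumerate}
\item If $N\equiv0\bmod8$, then $W'=W^{\ev}\oplus T^0$, with the current
$\mu/2$, is a marked algebra of level $N/4$.
\item If $N\equiv4\bmod8$, then $\lambda=\mu/2$ is an integral current of level
$N/4$ in the holomorphic superalgebra $V=W^{\ev}\oplus T^{1/2}$, and it
satisfies the hypothesis of \eqref{prop:shift}.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases, \eqref{eq:twisted-weights} shows that the summand of $T$ which
we adjoin is the one corresponding to $W^{\ev}$. Since $N/2$ is even, all
$\mu$-charges $r$ in the extension are even. Thus $\mu/2$ is an integral
current, with charges $s=r/2$ and level $N/4$.

We have $s^2/2(N/4)=r^2/2N$, so the inequality in \eqref{eq:marked} continues
to hold. Equality forces $r\in\frac N2\Z$, that is, $s\in\frac N4\Z$.
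\end{proof}

\section{Computation of constant terms, and proof of
\eqref{thm:divisibility}}
\label{sec:constant-terms}

\subsection{Two congruences}

Let $W$ be a strongly rational holomorphic vertex operator algebra of central
charge $c\in24\Z$, with an integral current $\mu$ of level $N$. By
\cite{KM}, the function
\[
\varphi(\tau,z)=\Tr_W\bigl(e^{2\pi iz\mu(0)}q^{L(0)-c/24}\bigr)
\]
is a Jacobi form of weight $0$ and index $N/2$, with a pole allowed at the
cusp. In particular,
\begin{equation}\label{eq:jacobi}
\varphi(-1/\tau,z/\tau)=e^{\pi iNz^2/\tau}\varphi(\tau,z),\qquad
\varphi(\tau,-z)=\varphi(\tau,z).
\end{equation}
Let $a_r=a_{-r}$ be the dimension of the part of $W_{c/24}$ of charge $r$, and
put
\[
\kappa^{\ev}=\sum_{r\text{ even}}a_r,\qquad
\kappa^{\odd}=\sum_{r\text{ odd}}a_r,\qquad
\kappa=\kappa^{\ev}+\kappa^{\odd}.
\]

Both lemmas below rest on the fact that a weakly holomorphic modular form of
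weight $2$ for $SL_2(\Z)$ has constant term zero. The first is the argument
which Borcherds \cite[\S12]{Bor} used for theta functions of lattices.

\begin{lemma}\label{lemma:moment}
We have $12\sum_rr^2a_r\equiv N\kappa\bmod24N$. Furthermore, $\sum_rr^2a_r$ is
even, and is congruent to $\kappa^{\odd}$ modulo $8$.
\end{lemma}
\begin{proof}
Take the coefficient of $z^2$ in \eqref{eq:jacobi} and use the transformation
law of $E_2$. This shows that
\[
\Tr_W\bigl(\mu(0)^2q^{L(0)-c/24}\bigr)-\tfrac N{12}E_2Z_W
\]
is modular of weight $2$. Therefore $12\sum r^2a_r=N\ct(E_2Z_W)$, and the
first claim follows because $E_2\equiv1\bmod24$.

For the rest, pair $r$ with $-r$. The sum is then visibly even, each pair of
even charges contributes a multiple of $8$, and $r^2\equiv1\bmod8$ for odd $r$.
\end{proof}

\begin{lemma}\label{lemma:cusps}
In the situation of \eqref{subsec:halving}, we have
$\dim T_{c/24}\equiv\kappa^{\ev}-\kappa^{\odd}\bmod24$.
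\end{lemma}
\begin{proof}
Let $f(\tau)=\varphi(\tau,\frac12)$, so that
$\ct(f)=\kappa^{\ev}-\kappa^{\odd}$. By \eqref{eq:jacobi} and
\eqref{eq:twisted-weights},
\[
g(\tau):=f(-1/\tau)=q^{N/8}\varphi(\tau,\tau/2)=\Tr_Tq^{L(0)-c/24}.
\]
The series $f$ and $g$ have integer coefficients, in $q$ and $q^{1/2}$
respectively. Thus $f$ is invariant under $\tau\mapsto\tau+1$ and $g$ is
invariant under $\tau\mapsto\tau+2$, which means that $f$ is invariant under
$\Gamma_0(2)$.

The form $F(\tau)=2E_2(2\tau)-E_2(\tau)$ has weight $2$ for $\Gamma_0(2)$. It
satisfies $F\equiv1\bmod24$ and $\tau^{-2}F(-1/\tau)=-\frac12F(\tau/2)$. The
trace of $fF$ to $SL_2(\Z)$ is
\[
f(\tau)F(\tau)-\tfrac12g(\tau)F(\tau/2)-\tfrac12g(\tau+1)F((\tau+1)/2).
\]
Its constant term is zero, so $\ct(fF)=\ct\bigl(g(\tau)F(\tau/2)\bigr)$.
Reducing modulo $24$ gives $\ct(f)\equiv\ct(g)$.
\end{proof}

\subsection{The construction}

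Fix $k\equiv1\bmod4$. Choose $m\geq1$ such that $n:=16m-k$ is positive, and
note that $n\equiv3\bmod4$.

\begin{prop}\label{prop:odd-kappa}
There is a marked algebra $C$ of central charge $192m$ and level $16n$ such
that $\kappa(C)$ is odd.
\end{prop}
\begin{proof}
Let $B$ be the Niemeier lattice with root system $A_{24}\subset\Z^{25}$.
Write $n-1=b_1^2+b_2^2+b_3^2+b_4^2$ with $b_i\in\Z$, and set
\[
\mu=(e_1-e_2)+\sum_{i=1}^4b_i(e_{2i+1}-e_{2i+2}).
\]
This vector has norm $2n$. It is primitive in $B$, since its inner product
with the root $e_1-e_{25}$ is $1$. So $W^{(0)}=V_B$ is a marked algebra of
level $2n$, and its character is $q^{-1}+624+196884q+\cdots$.

Put $W^{(i+1)}=\Sym^2W^{(i)}$ and $\kappa_i=\kappa(W^{(i)})$. By
\eqref{prop:sym},
\[
\kappa_1=\tfrac12(624^2+2\cdot196884+3\cdot624)=392508\equiv4\mod8 .
\]
By \eqref{lemma:criterion}, the constant term is multiplicative modulo $24$ on
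$\Z[j]$. Hence $2\kappa_{i+1}\equiv\kappa_i^2+3\kappa_i\bmod8$. It follows
that $\kappa_2\equiv2\bmod4$, and then that $\kappa_3$ is odd.

The algebra $W^{(3)}$ has central charge $192$ and level $16n$. Let
$C=(W^{(3)})^{\otimes m}$, with the current taken from the first factor.
Condition \eqref{eq:marked} holds because the other factors have non-negative
weights, and $\kappa(C)\equiv\kappa_3^m\bmod24$.
\end{proof}

\begin{prop}\label{prop:two-mod-four}
There is a marked algebra $D$ of central charge $192m$ and level $4n$ such
that $\kappa(D)\equiv2\bmod4$.
\end{prop}
\begin{proof}
Apply \eqref{lemma:moment} to $C$, with $N=16n$, and divide by $4$. We obtain
$3\kappa^{\odd}\equiv4n\kappa\equiv4\bmod8$, so $\kappa^{\odd}\equiv4\bmod8$.
In particular $C^{\odd}\neq0$, and we may take $D=C'$ as in
\eqref{prop:halving}(1). By \eqref{lemma:cusps},
\[
\kappa(D)=\kappa^{\ev}+\dim T_{c/24}
\equiv2\kappa^{\ev}-\kappa^{\odd}=2\kappa(C)-3\kappa^{\odd}\mod 8,
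\]
and the right hand side is $2$ modulo $4$.
\end{proof}

\begin{proof}[Proof of \eqref{thm:divisibility}]
From now on, $\mu$, $\kappa$ and $T$ refer to $D$. Apply \eqref{lemma:moment}
with $N=4n$, and divide by $4$. We obtain $3\kappa^{\odd}\equiv n\kappa\bmod8$.
Since $\kappa$ is even and $n\equiv3\bmod4$, we have
$n\kappa\equiv3\kappa\bmod8$. Thus
\begin{equation}\label{eq:even-odd}
\kappa^{\odd}\equiv\kappa,\qquad \kappa^{\ev}\equiv0\mod8 .
\end{equation}
In particular $D^{\odd}\neq0$. Let $V=D^{\ev}\oplus T^{1/2}$ and
$\lambda=\mu/2$, as in \eqref{prop:halving}(2).

The Ramond module of $V$ is $R=D^{\odd}\oplus T^0$. We take $D^{\odd}$ to be
its even part. Then $Z_R$ is the difference of the characters of the
holomorphic algebras $D$ and $D^{\ev}\oplus T^0$, so $Z_R\in\Z[j]$. By
\eqref{lemma:cusps}, \eqref{eq:even-odd} and \eqref{prop:two-mod-four},
\[
\ct(Z_R)=\kappa^{\odd}-\dim T_{c/24}
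\equiv2\kappa^{\odd}-\kappa^{\ev}\equiv2\kappa\equiv4\mod8 .
\]

The current $\lambda$ has level $n$. By \eqref{prop:shift}, $V^\lambda$ is a
holomorphic vertex operator superalgebra of central charge $192m-12n=12k$. Its
Ramond module is again $R$, with the new grading. It remains to compute the
new supercharacter.

Let $d(h,r)$ be the dimension of the part of $D$ of weight $h$ and
$\mu$-charge $r$. With $c=192m$ and $i\in\Z$, put
\[
\chi_i=\sum_h\sum_{r\text{ odd}}d(h,r)\,q^{\,h+ir/2+i^2n/2-c/24}.
\]
By \eqref{eq:twisted-weights}, $Z_R=\chi_0-\chi_1$. The operator $\lambda(0)$
acts by $r/2$ on $D^{\odd}$ and by $r/2+n$ on $T^0$. So by \eqref{eq:flow}, the
Ramond supercharacter of $V^\lambda$ is $\chi_{-1}-\chi_0$. We have
$d(h,r)=d(h,-r)$ by \eqref{eq:jacobi}, and therefore $\chi_{-1}=\chi_1$.

Thus the Ramond supercharacter of $V^\lambda$ is $-Z_R$, whose constant term
is $4$ modulo $8$. Since $k$ is odd, the last assertion of the theorem follows
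from \eqref{lemma:criterion}.
\end{proof}

\section{Facts about topological modular forms}
\label{sec:tmf}

\subsection{The image in modular forms}\label{subsec:image}

The map $\pi_{2w}\TMF\to\MF_w$ is a rational isomorphism. The monomials
$E_4^aE_6^b\Delta^k$, with $a\geq0$, $b\in\{0,1\}$ and $k\in\Z$, form a basis
of $\MF_*$. The image of $\pi_*\TMF$ has as a basis the multiples of these
monomials by
\[
\begin{cases}
24/\gcd(24,k)&\text{if $a=b=0$,}\\
2&\text{if $b=1$,}\\
1&\text{otherwise.}
\end{cases}
\]
This is \cite[Prop.~4.6]{Hop}, proved in \cite{BR}, after inverting
$\Delta^{24}$. We use it in the following familiar form.

\begin{lemma}\label{lemma:criterion}
The map $\ct\colon\Z[j]\to\Z/24$ is the ring homomorphism $P(j)\mapsto P(0)$.
For $Z\in\Z[j]$, the form $\Delta^kZ$ comes from $\pi_{24k}\TMF$ if and only
if $k\cdot\ct(Z)\equiv0\bmod24$.
\end{lemma}
\begin{proof}
We have $q\,dj/dq=-jE_6/E_4$. For $i\geq1$, the series $j^iE_6/E_4$ is thus a
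multiple of $q\,d(j^i)/dq$, and has constant term zero. Since
$E_4\equiv E_6\equiv1\bmod24$, we get $\ct(j^i)\equiv0\bmod24$. This proves
the first claim. The second then follows from \eqref{subsec:image}, because
$\Delta^kj^i=E_4^{3i}\Delta^{k-i}$.
\end{proof}

\subsection{Torsion at the prime $3$}\label{subsec:torsion}

The group $\pi_d\TMF_{(3)}$ is torsion free unless
\[
d\equiv3,\ 10,\ 13,\ 20,\ 27,\ 30,\ 37,\ 40\mod72;
\]
see \cite{Bau}, \cite{BR}. In particular, $\pi_{44}\TMF_{(3)}$ is torsion free.

\subsection{The mod $2$ index}\label{subsec:mod2}

The image of
$\pi_{24k+1}\TMF\to\pi_{24k+1}KO\laurser{q}=\F_2\laurser{q}$ contains the
reduction of $\Delta^k$ if and only if $k\equiv0,1,4\bmod8$. This is shown in
\cite{TYY}, using the calculations of \cite{BR}.

\end{document}
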